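\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
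\newcommand{\ST}{\mathrm{ST}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cyc}[1]{\mathrm{C}_{#1}}
\newcommand{\dih}[1]{\mathrm{D}_{#1}}
\newcommand{\alt}[1]{\mathrm{A}_{#1}}
\newcommand{\sym}[1]{\mathrm{S}_{#1}}
\newcommand{\ty}[1]{\mathbf{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\title{Sato--Tate groups of abelian threefolds:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sato--Tate group of an abelian threefold over a number field is a compact subgroup of $\USp(6)$, defined up to conjugacy. A theorem of Fit\'e, Kedlaya, and Sutherland asserts that exactly 410 groups arise, 33 of them maximal. We show that this assertion is false: five of the 410 groups cannot occur, because each would force a certain four-dimensional real representation to be defined over $\Q$. We give a short proof, using no computer, of the corrected classification. There are 405 groups, with 14 identity components, and 29 of them are maximal. The numbers 410 and 33 are recovered along the way as counts of candidates.
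\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sato--Tate groups of abelian varieties}

To an abelian variety $A$ of dimension $g$ over a number field $k$, Serre \cite{Ser12} attaches a compact subgroup $\ST(A)$ of $\USp(2g)$, defined up to conjugacy. Its Haar measure is expected to describe the statistics of the normalized Euler factors of $A$. One would like to know, for each $g$, which groups occur. For $g=1$ they are $\SU(2)$, the circle $\Un(1)$, and the normalizer of that circle.

\subsection{Abelian surfaces}

For $g=2$, Fit\'e, Kedlaya, Rotger, and Sutherland \cite{FKRS12} found 52 groups. They also showed that $\ST(A)$ carries the same information as the \emph{Galois type} of $A$, that is, the algebra $\End(A_\Qbar)\otimes\R$ with its Galois action. We work with Galois types throughout.

\subsection{Abelian threefolds}

The case $g=3$ was treated by Fit\'e, Kedlaya, and Sutherland in \cite{FKS21b}, following the announcement \cite{FKS21a}. Their Theorem~1.1 asserts that there are 410 groups, with 14 identity components, and that 33 of them are maximal. We do not prove that statement, because it is false. We prove the following corrected version.

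\begin{theorem}\label{T:main}
\leavevmode
\begin{enumerate}[{\rm(a)}]
\item Up to conjugacy in $\USp(6)$, abelian threefolds over number fields have exactly $405$ Sato--Tate groups. These have $14$ different identity components.
\item Exactly $29$ of these groups are maximal for inclusions of finite index.
\end{enumerate}
\end{theorem}

The proof also accounts for the discrepancy. Let $\Un(1)_3$ be the diagonally embedded circle. Call a group a \emph{candidate} if either it is a Sato--Tate group with identity component other than $\Un(1)_3$, or it has identity component $\Un(1)_3$ and satisfies the restricted rationality condition of \cite{FKS21b}, recalled in Definition~\ref{D:rational}.

\begin{theorem}\label{T:candidates}
There are $410$ candidates up to conjugacy, of which $33$ are maximal for inclusions of finite index. Exactly five candidates are not Sato--Tate groups. In the notation of \cite{FKS21b} they are
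\[
J_s(B(3,4)),\quad J(B(1,12;2)),\quad J(B(T,3)),\quad J(B(3,4;4)),\quad J_s(B(1,12)).
\]
\end{theorem}

Thus the upper bound of \cite{FKS21b} is correct, as are the bounds on endomorphism fields deduced from it. The error lies in a descent argument used for the lower bound; see Remark~\ref{R:descent}. We know of no earlier correction, and of no other complete treatment of the classification.

\subsection{New phenomena}

The obstruction is easy to see for $J(B(T,3))$. A threefold with this group would be isogenous over $k$ to the product of an elliptic curve $E$ and a surface~$B$. The Galois group would act on the four-dimensional space $\Hom(E_\Qbar,B_\Qbar)\otimes\Q$, and its image would contain commuting copies of the quaternion group of order 8 and the binary dihedral group of order 12. These span the quaternion algebras $(-1,-1)_\Q$ and $(-1,-3)_\Q$, which are not isomorphic. But two commuting quaternion subalgebras of $\M_4(\Q)$ are always isomorphic.

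This is an obstruction of Schur index type. The possibility of such obstructions in higher dimensions is raised in \cite[\S1.10]{FKS21b}.

\subsection{Ingredients of the classification: upper bound}

We keep the plan of \cite{FKS21b}, which is to list candidates and realize the maximal ones, but we use none of its results. Most of the work concerns finite groups of holomorphic and antiholomorphic isometries of $\mathbb P^2(\C)$. In \cite{FKS21b}, 63 holomorphic groups are listed, and their antiholomorphic extensions are then found by computing normalizers. We proceed as follows.

\begin{itemize}
\item Diagonal groups are determined by the Galois action on three characters (\S\ref{S:diagonal}). This replaces the theorem of Conway and Jones \cite{CJ76} and the case analysis built on it.
\item A group that fixes a point acts on the tangent space through $\SO(4)$, antiholomorphic elements included. One application of Goursat's lemma then gives the count, the inclusions, and the five exceptions (\S\ref{S:point}). The description of subgroups of $\SO(4)$ by pairs of rotation groups is due to Goursat \cite{Gou89}; see also \cite[Chapter~4]{CS03}. Hurley \cite{Hur51} applied it to crystallography in dimension four.
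\item The other imprimitive groups are split extensions (\S\ref{S:irreducible}), for the same reason that plane crystallographic groups with a rotation of order 3 are. Compare \cite[\S4.2]{DI09} for the holomorphic case. From Blichfeldt's classification we need only the six primitive groups.
\end{itemize}

\subsection{Ingredients of the classification: lower bound}

\begin{itemize}
\item Groups attached to cubes of elliptic curves are realized by twisting, as in \cite{FS14,GK17,FKS21a}. We choose the base field last, so no embedding problem has to be solved, and one lemma covers every case.
\item The other groups are realized essentially as in \cite{FKS21a,FKS21b}. We quote two theorems of Zarhin and the existence of eight abelian surfaces from \cite{FKRS12}.
\end{itemize}

\section{Conventions}

We write $K$ for the smallest extension of $k$ over which all endomorphisms of $A_\Qbar$ are defined, and put
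\[
\cE=\End(A_K)\otimes\Q,\qquad R=\cE\otimes\R,\qquad \Gamma=\Gal(K/k).
\]
Thus $\Gamma$ acts faithfully on $\cE$. We put $\zeta_n=e^{2\pi i/n}$ and $\omega=\zeta_3$. The real quaternions are $\HH=\C\oplus\C j$, and $\tr(a)=a+\bar a$ for $a\in\HH$.

The groups $\cyc n$ and $\dih n$ are cyclic of order $n$ and dihedral of order $2n$. In $\Or(2)$ the group $\cyc n$ consists of rotations, so $\cyc2$ and $\dih1$ are distinct there, although they are conjugate in $\SO(3)$. For even $n$, the normalizer of $\dih n$ in $\Or(2)$ exchanges its two classes of reflections. The normalizer of $\dih2$ in $\SO(3)$ permutes its three involutions arbitrarily.

A finite subgroup of $\Or(2)$ or $\SO(3)$ is \emph{crystallographic} if its traces are integers, that is, if its elements have orders in $\{1,2,3,4,6\}$. Up to conjugacy there are ten such groups in $\Or(2)$, namely the subgroups of $\dih4$ and $\dih6$. There are eleven in $\SO(3)$, namely the subgroups of $\sym4$ and $\dih6$.

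\section{Background on Sato--Tate groups}

In this section we reduce the classification to a question about finite groups. Assume $g\le3$. Fix a polarization of $A$ over $k$, with Rosati involution $*$, and an embedding of $\Qbar$ in $\C$. Let $V=H_1(A(\C),\R)$, with its Riemann form $\psi$ and complex structure $I$. We quote two results.

\begin{proposition}[{\cite{BK15}, \cite[Theorem~2.16]{FKRS12}}]\label{P:TL}
Let $\TL(A)$ be the group of elements of $\Sp(V\otimes\C,\psi)$ that act on $R$, by conjugation, as some element of $\Gamma$ does. Then $\ST(A)$ is a maximal compact subgroup of $\TL(A)$.
\end{proposition}

\begin{proposition}[{Albert, Shimura; see \cite[\S2]{MZ99}}]\label{P:albert}
If $A_\Qbar$ is simple, then $\cE$ is $\Q$, or a totally real field of degree $g$, or a CM field of degree $2g$, or an indefinite quaternion algebra over $\Q$ (with $g=2$), or an imaginary quadratic field (with $g=3$).
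\end{proposition}

The Hermitian form $\psi(x,I\bar y)$ and the antilinear map $x\mapsto I\bar x$ make $V\otimes\C$ a quaternionic Hermitian space $\HH^g$, with isometry group $\USp(2g)$. In this way $R$ becomes a $*$-subalgebra of $\M_g(\HH)$. By Proposition~\ref{P:albert}, it is a product of algebras $\M_n(\F)$ with $\F\in\{\R,\C\}$. Such an algebra has a single irreducible quaternionic $*$-representation, namely $\HH^n$. Let $m$ be its multiplicity in $\HH^g$.

\begin{definition}
The \emph{type} of $A$ is the collection of triples $(\F,n,m)$ attached to the simple factors of $R$. We write $\Aut^*(R)$ for the group of automorphisms of $(R,*)$ that preserve the multiplicities $m$.
\end{definition}

By the Skolem--Noether theorem, $\Aut^*(R)$ is a product of groups $\PO(n)$ and $\PU(n)\rtimes\cyc2$, extended by the permutations of factors with equal triples. Recall that $\PO(2)\simeq\Or(2)$, $\PO(3)\simeq\SO(3)$, and $\PU(2)\rtimes\cyc2\simeq\SO(3)\times\cyc2$.

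\begin{proposition}\label{P:dictionary}
The type of $A$ and the conjugacy class of $G^0=\ST(A)^0$ determine each other. If $N$ is the normalizer of $G^0$ in $\USp(2g)$, then $N/G^0\simeq\Aut^*(R)$, and $\ST(A)$ is the inverse image of $\Gamma$ in $N$.
\end{proposition}

\begin{proof}
Since $\Gamma$ commutes with $*$, the algebraic group $\TL(A)$ is stable under Hermitian adjoints. We may therefore take $\ST(A)=\TL(A)\cap\USp(2g)$.

The centralizer of $R$ in $\USp(2g)$ is a product of groups $\USp(2m)$ and $\Un(m)$, one for each real or complex factor of $R$. It is connected, so it equals $G^0$. Conversely, $R$ is the commutant of $G^0$ in $\M_g(\HH)$, so $N$ is the normalizer of $R$. Finally, two $*$-representations of $R$ with the same multiplicities are isometric. Hence the type determines $R$ up to conjugacy, and $N\to\Aut^*(R)$ is surjective.
\end{proof}

For $g=3$ the products $nm$ add up to 3, and Proposition~\ref{P:albert} excludes the triple $(\C,1,2)$. The partitions $3$, $2+1$, and $1+1+1$ then give 4, 6, and 4 types. These 14 types are listed in Table~\ref{Tab:types}, with the labels $\ty A,\dots,\ty N$ of \cite{FKS21b}.

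For each type we must find the conjugacy classes of finite subgroups of $\Aut^*(R)$ that \emph{occur} as $\Gamma$. Inclusions among these correspond to inclusions of finite index among Sato--Tate groups.

\begin{remark}\label{R:subgroups}
If $\Gamma$ occurs, then so does every subgroup, by base change to its fixed field. Also, by polar decomposition, subgroups of $\Aut^*(R)$ that are conjugate under a multiplicity-preserving automorphism of $R$ are conjugate in $\Aut^*(R)$. We may thus ignore the polarization when identifying $\Gamma$.
\end{remark}

\section{The classification upper bound, part 1}

In this section we treat all types except $\ty N$.

\begin{proposition}\label{P:part1}
Let $A$ be an abelian threefold of type other than $\ty N$. Then $\Gamma$ is conjugate to a subgroup of one of the following $21$ groups:
\[
\begin{array}{ll@{\qquad}ll}
\ty A,\dots,\ty F: & \Aut^*(R); & \ty J: & \dih4\times\cyc2,\ \ \dih6\times\cyc2;\\
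\ty G: & \cyc2^2,\ \ \cyc4; & \ty K: & \sym4\times\cyc2,\ \ \dih6\times\cyc2;\\
\ty H: & \cyc2^3,\ \ \cyc4\times\cyc2,\ \ \cyc6; & \ty L: & \sym4\times\cyc2^2,\ \ \dih6\times\cyc2^2;\\
\ty I: & \dih4,\ \ \dih6; & \ty M: & \sym4,\ \ \dih6.
\end{array}
\]
In types $\ty G$ and $\ty H$, $\cyc2^r$ denotes the group of sign changes in $\cyc2\wr\sym r$. The subgroups of these $21$ groups form $239$ conjugacy classes, distributed as in Table~\ref{Tab:types}.
\end{proposition}

\begin{proof}
For types $\ty A$ to $\ty F$, the group $\Aut^*(R)$ is $1,\cyc2,1,\cyc2,\sym3,\cyc2^2$. These have $1,2,1,2,4,5$ classes of subgroups.

\emph{Types $\ty G$ and $\ty H$.} Here $\cE$ is a product of CM fields, times $\Q$ in type $\ty G$. Elliptic curves with isomorphic CM fields are geometrically isogenous, so the factors are pairwise nonisomorphic and $\Gamma$ preserves each of them. The automorphism group of a CM field contains complex conjugation as a central element. For a sextic field it is therefore $\cyc2$ or $\cyc6$. For a quartic factor it is $\cyc2$ or $\cyc4$. Indeed, a CM type of a Galois CM field belongs to a simple variety if and only if its stabilizer is trivial \cite[\S8.2]{Shi98}, and this never happens for a biquadratic field. This gives the stated groups.

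In type $\ty G$ we get four classes of subgroups of $\cyc2^2$, and $\cyc4$. In type $\ty H$ we get $1+3+3+1$ classes of subgroups of $\cyc2^3$, the groups $\cyc3$ and $\cyc6$, and the three subgroups of $\cyc4\times\cyc2$ of exponent 4. The two cyclic ones among the last three are distinguished by the determinant of a signed permutation matrix. The totals are 5 and 13.

\emph{Types $\ty I$ to $\ty M$.} Here $\Aut^*(R)$ is $\Or(2)\times\cyc2^r$ or $\SO(3)\times\cyc2^r$. The standard representation of the first factor is afforded by the noncommutative factor of $R$: take the traceless $*$-symmetric elements for $\Or(2)$, and the traceless $*$-skew elements for $\SO(3)$. This subspace is spanned by its intersection with $\cE$. Hence the projection $Y$ of $\Gamma$ to the first factor is crystallographic, which gives the stated groups.

A group with projection $Y$ is specified by a subgroup $S\subseteq\cyc2^r$ and a homomorphism $Y\to\cyc2^r/S$. Let $h_d$ be the number of conjugacy classes of pairs $(Y,\,Y\to\cyc2^d)$. For $r=0,1,2$ the number of groups is then $h_0$, $h_0+h_1$, $h_0+3h_1+h_2$. Each $Y$ contributes as follows.
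\[
\begin{array}{l|cc}
Y\subset\Or(2) & h_0&h_1\\\hline
\cyc1,\cyc3&1&1\\
\cyc2,\cyc4,\cyc6,\dih1,\dih3&1&2\\
\dih4,\dih6&1&3\\
\dih2&1&3\\\hline
\text{Total}&10&21
\end{array}
\qquad\qquad
\begin{array}{l|ccc}
Y\subset\SO(3) & h_0&h_1&h_2\\\hline
\cyc1,\cyc3,\alt4&1&1&1\\
\cyc2,\cyc4,\cyc6,\dih3,\sym4&1&2&4\\
\dih4,\dih6&1&3&10\\
\dih2&1&2&5\\\hline
\text{Total}&11&21&48
\end{array}
\]
We obtain $10,31,32,122,11$ groups of types $\ty I,\ty J,\ty K,\ty L,\ty M$.
\end{proof}

\begin{remark}
These last counts are classical. The numbers 10 and 32 count the crystal classes in dimensions two and three, and 31 and 122 count their two-colored versions; see \cite{Hee30} for the last.
\end{remark}

\section{The classification upper bound, part 2: the case \texorpdfstring{$G^0=\Un(1)_3$}{G0=U(1)}}

\subsection{Overview}

In type $\ty N$ we have $\cE=\M_3(M)$ for an imaginary quadratic field $M$, and $\Aut^*(R)$ is the isometry group of $\mathbb P^2(\C)$,
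\[
\cG=\PU(3)\rtimes\langle c\rangle,
\]
where $c$ is complex conjugation. In this section $\Gamma$ denotes any finite subgroup of $\cG$, and $H=\Gamma\cap\PU(3)$.

\begin{definition}\label{D:rational}
The group $\Gamma$ is \emph{rational} if $|\tr h|^2\in\Z$ for every unitary matrix $h$ representing an element of $H$. It \emph{has an $M$-form} if it is the image of a finite group of unitary and antiunitary maps of $\C^3$ that preserves the $M$-span of some basis.
\end{definition}

Both properties pass to subgroups, and a group with an $M$-form is rational. A group that occurs is also rational, because $|\tr h|^2$ is the trace of $h$ on the $\Q$-vector space of $*$-symmetric elements of $\cE$.

We will find $68+63+40=171$ rational groups, according as $\C^3$ splits under $H$ into three, two, or one irreducible pieces. All but five will turn out to have an $M$-form, and those five do not occur.

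\subsection{Diagonal groups}\label{S:diagonal}

Let $T\subset\PU(3)$ be the diagonal torus and $T[n]$ its $n$-torsion. Write $(u,v)$ for $\Diag(1,u,v)$. The normalizer of $T$ in $\cG$ is $T\rtimes(\sym3\times\langle c\rangle)$, where $c$ acts by inversion.

\begin{lemma}\label{L:diagonal}
A finite subgroup $\Delta$ of $T$ is rational if and only if it is contained in $T[4]$ or $T[6]$, or is generated, after a permutation of coordinates, by one of
\[
(\zeta_8,\zeta_8^3),\quad(\zeta_8,\zeta_8^5),\quad(\zeta_{12},\zeta_{12}^5),\quad(\zeta_{12},\zeta_{12}^7),\quad(\zeta_7,\zeta_7^3).
\]
\end{lemma}

\begin{proof}
Consider the characters $x_1=u/v$, $x_2=v$, $x_3=1/u$ of $\Delta$, and put $f_r=x_r+x_r^{-1}$. Then $x_1x_2x_3=1$ and $|\tr|^2=3+f_1+f_2+f_3$. By linear independence of characters, $\Delta$ is rational if and only if $\Gal(\Qbar/\Q)$ permutes the functions $f_1,f_2,f_3$.

Suppose that all three are fixed, so that each $x_r$ has order in $\{1,2,3,4,6\}$. If one has order 4, then so does a second, and $\Delta\subseteq T[4]$. Otherwise $\Delta\subseteq T[6]$.

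Suppose that there is an orbit of size $d\in\{2,3\}$. The corresponding $x_r$ have the same kernel, and any two of the $x_r$ have trivial common kernel. So $\Delta$ is cyclic, of order $n$ with $\varphi(n)=2d$.

If $d=2$, we may take the orbit to be $\{f_2,f_3\}$. Then $\Delta=\langle(\zeta_n,\zeta_n^a)\rangle$ with $n\in\{5,8,10,12\}$ and $a\neq\pm1$ a unit modulo $n$. The function $f_1$ is fixed exactly when $n$ is 8 or 12.

If $d=3$, then $n\in\{7,9,14,18\}$, and we need three units modulo $n$, distinct up to sign, with sum zero. Parity excludes even $n$, and $\pm1\pm2\pm4\not\equiv0\pmod 9$. For $n=7$ the only solution, up to order and a common sign, is $1+2+4$.
\end{proof}

\begin{lemma}\label{L:split}
Suppose that $\Gamma$ normalizes $T$. Let $\Delta=\Gamma\cap T$, and let $P$ be the image of $\Gamma$ in $\sym3\times\langle c\rangle$. If $P=\langle c\rangle$ or $P\supseteq\alt3$, then $\Gamma$ is $T$-conjugate to $\Delta\rtimes P$.
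\end{lemma}

\begin{proof}
It suffices to show that $H^1(P,T/\Delta)=0$. If $w$ is $c$ or a 3-cycle, then $1-w$ is an isogeny of the torus $T/\Delta$, so $H^1(\langle w\rangle,T/\Delta)=0$. For a 3-cycle its kernel has order $\det(1-w)=3$. Since $P/\alt3$ is a 2-group, inflation--restriction finishes the proof.
\end{proof}

\begin{proposition}\label{P:68}
There are $68$ classes of rational groups with $H$ diagonalizable. Each of these groups fixes a point of $\mathbb P^2(\C)$.
\end{proposition}

\begin{proof}
We may assume that $H=\Delta\subset T$, and then $\Delta$ is determined up to $\sym3$. Put $Z=\langle(\omega,\omega^2)\rangle$, and let $s$ be the transposition $(u,v)\mapsto(v,u)$.

The proper nontrivial subgroups of $T[2]$ are the three conjugates of $\langle(-1,-1)\rangle$. Those of $T[3]$ are $Z$ and the three conjugates of $\langle(\omega,\omega)\rangle$. A proper subgroup of $T[4]$ of exponent 4 can be conjugated so that its squares form $\langle(-1,-1)\rangle$. So Lemma~\ref{L:diagonal} gives the twenty $s$-stable groups of Table~\ref{Tab:diagonal}, and two groups stable under no transposition: $\langle(-1,1),(\omega,\omega)\rangle$ and the group of order 7.

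For $s$-stable $\Delta$, let $\Delta^+$ and $\Delta^-$ be the subgroups defined by $u=v$ and by $uv=1$. The map $\delta(u,v)=(u/v,v/u)$ sends $\Delta$ to the cyclic group $\Delta^-$. Its kernel is $\Delta^+$ and its image contains the squares. Its cokernel therefore has order
\[
e=|\Delta^+|\,|\Delta^-|/|\Delta|\in\{1,2\},
\]
which depends only on the 2-part of $\Delta$. We now count the groups $\Gamma=\Delta\cup\Delta\gamma$ with $\gamma$ antiunitary.

Suppose first that $\Delta$ fixes only the three coordinate points. Then $\Gamma$ normalizes $T$ and fixes one of these points, since $P$ has order 2. The case $P=\langle c\rangle$ gives one group, by Lemma~\ref{L:split}. Otherwise $\Delta$ is stable under a transposition. All such transpositions are conjugate in the stabilizer of $\Delta$, so we may assume that $\gamma=tsc$ with $t\in T$. Then $\gamma^2=\delta(t)\in\Delta^-$, and this square determines $\gamma$ up to $T$-conjugacy. The groups $\Gamma$ thus correspond to the $e$ elements of $\Delta^-/\delta(\Delta)$. When $e=2$ the two groups are not conjugate, since only one contains an antiunitary involution. Counting $\Delta$ itself, we get $2+e$ groups if $\Delta$ is $s$-stable, and 2 groups for each of the other two $\Delta$.

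Otherwise $\Delta=\Delta^+$. If $\Delta\ne1$, then $\gamma$ fixes the first coordinate point and acts on the orthogonal plane as an antiunitary map with scalar square. This square is $\pm1$, is constant on $\Delta\gamma$, and determines $\gamma$ up to conjugacy by $\Un(2)$. The sign $-1$ is possible exactly when $|\Delta|$ is even. If $\Delta=1$, then $\gamma$ is conjugate to $c$, because $\C^3$ has no quaternionic structure. In both cases we get $1+e$ groups, counting $\Delta$.

The entries of Table~\ref{Tab:diagonal} add up to 64, and $64+2+2=68$.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{|l|c|cccc|}\hline
\text{2-part of }\Delta & e & 1 & \langle(\omega,\omega)\rangle & Z & T[3]\\\hline
1 & 1 & 2^\dagger&2^\dagger&3&3\\
\langle(-1,-1)\rangle & 2 & 3^\dagger&3^\dagger&4&4\\
T[2] & 1 & 3&3&3&3\\
\langle(i,i)\rangle & 2 & 3^\dagger&&4&\\
\langle(i,-i)\rangle & 2 & 4&4&&\\
\langle(i,i),(i,-i)\rangle & 2 & 4&&&\\
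T[4] & 1 & 3&&&\\
\langle(\zeta_8,\zeta_8^3)\rangle & 1 & 3&&&\\
\langle(\zeta_8,\zeta_8^5)\rangle & 1 & 3&&&\\\hline
\end{array}
\]
\caption{The number of groups $\Gamma$ with $H=\Delta$. The last four columns are indexed by the 3-part of $\Delta$. A dagger means $\Delta=\Delta^+$, and a blank means that $\Delta$ is not rational.}\label{Tab:diagonal}
\end{table}

\subsection{Groups with a fixed point}\label{S:point}

Let $W\subset\cG$ be the stabilizer of $[1:0:0]$. By choosing lifts that fix the first basis vector, we identify $W$ with the group of unitary and antiunitary maps of $\C^2$. Identify $\C^2$ with $\HH$, with $\C$ acting on the left. Then $W$ consists of the maps
\[
[a,b]\colon x\mapsto axb^{-1},\qquad a\in\Un(1)\cup\Un(1)j,\quad b\in\HH,\ |b|=1.
\]
The real trace of $[a,b]$ is $\tr(a)\tr(b)$. When $a\in\Un(1)$, its complex trace $\tau$ is $a\tr(b)$.

Let $\alpha,\beta\in\SO(3)$ be the rotations defined by $a,b$. The map $[a,b]\mapsto(\alpha,\beta)$ gives
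\[
W/\{\pm1\}\simeq\Or(2)\times\SO(3),
\]
where $\Or(2)\subset\SO(3)$ is the stabilizer of the line $\R i$.

\begin{definition}
A finite subgroup of $W$ is \emph{admissible} if $\tr(a)^2$, $\tr(b)^2$, and $\tr(a)\tr(b)$ are integers for all its elements $[a,b]$.
\end{definition}

For $\alpha$ of order $1,2,3,4,6$ we have $|\tr(a)|=2,0,1,\sqrt2,\sqrt3$. So admissibility means:
\begin{equation}\label{E:orders}
\parbox{0.8\textwidth}{$\alpha$ and $\beta$ have orders in $\{1,2,3,4,6\}$, and if one of them has order $n\in\{4,6\}$, then the other has order $n$ or $2$.}
\end{equation}

\begin{lemma}\label{L:admissible}
Admissible groups are rational. Conversely, a rational group with $H$ reducible and $|H|\neq7$ is conjugate to an admissible group.
\end{lemma}

\begin{proof}
The first claim follows from the identity
\begin{equation}\label{E:trace}
|1+\tau|^2=1+(\tau+\bar\tau)+\tau\bar\tau=1+\tr(a)\tr(b)+\tr(b)^2.
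\end{equation}

For the converse, we first conjugate $\Gamma$ into $W$ in such a way that $\tau+\bar\tau$ is integer-valued on $H$. If $H$ lies in $T[4]$ or $T[6]$, any fixed point of $\Gamma$ will do. If $H$ is one of the four other diagonal groups allowed, then $f_1$ is the only integer-valued $f_r$. So $\Gamma$ fixes the first coordinate point, and there $\tau+\bar\tau=f_2+f_3$.

If $H$ is not diagonalizable, it has a unique fixed point, which $\Gamma$ also fixes, and $\tau$ is an irreducible character of $H$. The character $\tau\bar\tau$ has at most one irreducible constituent of degree~2. Call it $\rho$, and put $\rho=0$ if there is none. The sum $\tau+\bar\tau+\rho$ of the degree~2 constituents of \eqref{E:trace} is Galois invariant. If $\rho\ne0$, it is the only real-valued constituent of this sum with odd multiplicity. Hence $\rho$ is Galois invariant, and so is $\tau+\bar\tau$.

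Now $t=\tr(a)\tr(b)$ is an integer on all of $\Gamma$, because $\tr(a)=0$ outside $H$. The identity
\[
t(\gamma^2)=t(\gamma)^2-2\bigl(\tr(a)^2+\tr(b)^2\bigr)+4
\]
shows that the algebraic integer $\tr(a)^2+\tr(b)^2$ lies in $\Z$. One of its two terms lies in $\Z$: the first outside $H$, and the second on $H$, by \eqref{E:trace}. Hence both do.
\end{proof}

If $\Gamma$ is admissible, so is $\pm\Gamma$. Let $X$ and $Y$ be the projections of $\pm\Gamma/\{\pm1\}$ to $\Or(2)$ and $\SO(3)$, and let $X_0$ and $Y_0$ be its intersections with the two factors. By Goursat's lemma, $\pm\Gamma$ is the inverse image in $W$ of a fiber product $X\times_FY$, where $X/X_0\simeq F\simeq Y/Y_0$. We denote it by $(X/X_0;\,Y/Y_0)$, or by $(X;Y)$ if $F=1$.

By \eqref{E:orders}, $X$ and $Y$ are crystallographic, and $X_0$ and $Y_0$ have no elements of order 4 or 6. The pairs $\cyc6/\cyc2$ and $\dih6/\cyc2$ cannot appear. Indeed, each has a coset containing elements of orders 3 and 6, and both would be paired with one element of order divisible by 3. Finally $F$ is cyclic or dihedral, being a quotient of $X$. Going through the normal subgroups of the eleven crystallographic subgroups of $\SO(3)$, we find that $X/X_0$ and $Y/Y_0$ appear in Table~\ref{Tab:pairs}.

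\begin{table}[ht]
\[
\begin{array}{|c|l|l|l|}\hline
F&\text{Neutral}&\text{Cubic}&\text{Hexagonal}\\\hline
1&\cyc1,\ \cyc2,\ \cyc3&\dih2,\ \alt4&\dih3\\
\cyc2&\cyc2/\cyc1,\ \dih2/\cyc2,\ \dih3/\cyc3&\cyc4/\cyc2,\ \dih4/\dih2,\ \sym4/\alt4&\cyc6/\cyc3,\ \dih6/\dih3\\
\dih2&\dih2/\cyc1&\dih4/\cyc2&\dih6/\cyc3\\
\cyc3,\ \dih3&F/\cyc1&\alt4/\dih2,\ \sym4/\dih2&\\
\cyc4,\ \dih4&&F/\cyc1&\\
\cyc6,\ \dih6&&&F/\cyc1\\\hline
\end{array}
\]
\caption{The possible pairs, up to conjugacy in $\SO(3)$. The columns define the terms neutral, cubic, and hexagonal.}\label{Tab:pairs}
\end{table}

When $F=\dih2$ and $Y$ is $\dih4$ or $\dih6$, each side singles out a subgroup of order 2 in $F$: the image of $X\cap\SO(2)$, and the image of the cyclic subgroup of index 2 in $Y$. Call the fiber product \emph{skew} if these differ. On each side the normalizer exchanges the other two subgroups of order 2. So two such pairs have exactly one skew fiber product up to conjugacy.

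\begin{definition}
A group $(X/X_0;\,Y/Y_0)$ built from Table~\ref{Tab:pairs} is \emph{mixed} if one of its pairs is cubic and the other is hexagonal.
\end{definition}

\begin{lemma}\label{L:mixed}
Up to conjugacy there are five admissible groups $\Gamma$ with $\pm\Gamma$ mixed:
\begin{equation}\label{E:five}
(\dih2;\dih3),\quad(\dih3;\dih2),\quad(\dih3;\alt4),\quad(\dih4/\cyc2;\,\dih6/\cyc3),\quad(\dih6/\cyc3;\,\dih4/\cyc2),
\end{equation}
where the last two are skew. Their orders are $48,48,144,48,48$.
\end{lemma}

\begin{proof}
The first row of Table~\ref{Tab:pairs} gives the first three groups. A mixed group in the second row pairs an element of order 4 with one of order 6, contrary to \eqref{E:orders}. In the third row the same happens unless the product is skew. In all five cases $X_0$ or $Y_0$ contains an involution. Then $\Gamma$ contains an element $[a,1]$ or $[1,b]$ with square $-1$, so $\Gamma=\pm\Gamma$.
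\end{proof}

We next give $M$-forms to all the other admissible groups. Let $\cB_2\subset\HH$ be the $\Q$-algebra generated by $i$ and $j$, and let $\cB_3$ be the one generated by $\sqrt3\,i$ and $j$. Thus $\cB_2=(-1,-1)_\Q$ and $\cB_3=(-3,-1)_\Q$. Put $\Sigma_2/\Sigma_2'=\sym4/\alt4$ and $\Sigma_3/\Sigma_3'=\dih6/\dih3$.

In standard position, $\Sigma_2'$ lifts to the Hurwitz units and its complement in $\Sigma_2$ to their multiples by $(1+i)/\sqrt2$. Likewise $\Sigma_3'$ lifts to $\langle\zeta_6,j\rangle$ and its complement to $\langle\zeta_6,j\rangle i$. So for $m=2,3$ the lifts of $\Sigma_m'$ lie in $\cB_m$, and those of its complement lie in $\sqrt m\,\cB_m$. It follows that the group
\[
\{[a,b]:\ \alpha,\beta\in\Sigma_m,\ \alpha\beta^{-1}\in\Sigma_m'\}\subset\SO(4)
\]
preserves $\cB_m$.

Each rotation axis of $\Sigma_m$ is spanned by a pure quaternion $q\in\cB_m$. The subgroup in which $\alpha$ preserves this axis acts semilinearly on $\cB_m$, viewed as a left vector space over $M=\Q(q)$. Conjugating by some $[a,1]$ to move $q$ to the line $\R i$, we get an admissible subgroup of $W$ with an $M$-form. There are six orbits of axes:
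\[
\begin{array}{l|l|l|c}
\text{Group}&q&M&\text{Order}\\\hline
\Omega_{192}=(\dih4/\dih2;\,\sym4/\alt4)&i&\Q(i)&192\\
\Omega_{144}=(\dih3/\cyc3;\,\sym4/\alt4)&i+j+ij&\Q(\omega)&144\\
\Omega_{96}=(\dih2/\dih1;\,\sym4/\alt4)&i+j&\Q(\sqrt{-2})&96\\
\Omega_{48}=(\dih2/\cyc2;\,\dih6/\dih3)&j&\Q(i)&48\\
\Omega'=(\dih6/\dih3;\,\dih6/\dih3)&\sqrt3\,i&\Q(\omega)&144\\
\Omega''=(\dih2/\dih1;\,\dih6/\dih3)&\sqrt3\,ij&\Q(\omega)&48
\end{array}
\]
For $n=4,6$ we also put $\Pi_n=T[n]\rtimes(\sym3\times\langle c\rangle)$. This group has order $12n^2$, and monomial matrices give it a $\Q(\zeta_n)$-form.

\begin{lemma}\label{L:unmixed}
A group built from Table~\ref{Tab:pairs} that is not mixed is admissible, and is conjugate to a subgroup of $\Omega_{48}$, $\Omega_{96}$, $\Omega_{144}$, $\Omega_{192}$, or $\Pi_6$.
\end{lemma}

\begin{proof}
Choose a character $F\to\{\pm1\}$ that is nontrivial if $|F|$ is even, and that equals $-1$ on all elements of order 4 or 6 in $X$ and $Y$. This is possible in each row; for $F=\dih2$ at most two nonidentity elements of $F$ are constrained. Replace $X_0$ and $Y_0$ by the kernels of this character. This enlarges the group, and moves both pairs to one of the first two rows without changing their columns.

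In those rows, every neutral or cubic pair is conjugate to one of the form $S/(S\cap\alt4)$ with $S\subseteq\sym4$. Every neutral or hexagonal pair is conjugate to one of the form $S/(S\cap\dih3)$ with $S\subseteq\dih6$. So both pairs embed in the same $\Sigma_m/\Sigma_m'$. We may assume that the rotation carrying $X$ into $\Sigma_m$ carries $\R i$ to an axis of $\Sigma_m$. This is automatic unless $X$ is $\cyc1$ or $\dih1$, and in those cases it can be arranged, because every half-turn in $\Sigma_m$ reverses some axis. Hence the group is conjugate in $W$ to a subgroup of one of the six groups above.

The group $\Omega''$ is conjugate to a subgroup of $\Omega'$. In the basis $1,j$, the map $[e^{i\theta},e^{i\phi}]$ is $\Diag(e^{i(\theta-\phi)},e^{i(\theta+\phi)})$, while $[1,j]$ is a signed permutation and $[j,j]=c$. Hence $\Omega'\subset\Pi_6$.
\end{proof}

\begin{proposition}\label{P:63}
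There are $63$ classes of rational groups with $H$ reducible and not diagonalizable. They include the five groups \eqref{E:five}.
\end{proposition}

\begin{proof}
Such an $H$ has a unique fixed point. By Lemma~\ref{L:admissible}, we must count the $W$-classes of admissible groups for which the image $Y^+$ of $H$ in $\SO(3)$ is not cyclic. Note that $Y^+$ is the inverse image in $Y$ of the image of $X\cap\SO(2)$ in $F$. In particular $Y_0\neq1$.

Suppose first that $-1\in\Gamma$. Lemmas~\ref{L:mixed} and~\ref{L:unmixed} tell us which fiber products are admissible.
\begin{itemize}
\item $F=1$. Here $X$ is $\cyc n$ or $\dih n$ with $n\le3$, and $Y$ is $\dih2$, $\dih3$, or $\alt4$. This gives 18 groups.
\item $F=\cyc2$. In $\Or(2)$ there are nine pairs $X/X_0$: the seven in the table other than $\sym4/\alt4$, and the neutral pairs $\dih1/\cyc1$ and $\dih2/\dih1$. For the three pairs $\dih n/\cyc n$ we have $Y^+=Y_0$, which is noncyclic for three pairs $Y/Y_0$. This gives 9 groups. The other six pairs lie two in each column, and for them $Y^+=Y$. This is noncyclic for two neutral pairs, two cubic pairs, and one hexagonal pair. Omitting the mixed groups leaves $2\cdot5+2\cdot4+2\cdot3=24$ groups.
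\item $F=\dih2$. We need $Y\in\{\dih4,\dih6\}$ and a skew product. This gives $3\cdot2=6$ groups.
\item $F=\cyc3$ or $\dih3$. We need $X=F$ and $Y_0=\dih2$. Every automorphism of $X$ is induced by $\Or(2)$, so this gives 2 groups.
\end{itemize}
The total is 59.

Now suppose that $-1\notin\Gamma$. As in Lemma~\ref{L:mixed}, $X_0$ and $Y_0$ have odd order. The list above, applied to $\pm\Gamma$, shows that $Y^+=\dih3$. The scalars in $H$ embed in $X_0$, so they form a group $\mu$ of order 1 or 3. The Sylow 3-subgroup of $H$ is then abelian and normal. Splitting it under the action of an involution gives $H=\mu\times S$, where $S\simeq\sym3$ is generated by the involutions of $H$.

Thus $S$ is normal in $\Gamma$. It has no center and no outer automorphisms, so $\Gamma=S\times C$, where $C$ centralizes $S$. In a basis in which $S$ is real, its centralizer in $W$ is $\Un(1)\rtimes\langle c\rangle\simeq\Or(2)$. So $C$ is $\cyc1$, $\cyc3$, $\dih1$, or $\dih3$. These four groups are rational, since their traces lie in $\Z[\omega]$. We get $59+4=63$ groups.
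\end{proof}

\subsection{Five groups that do not occur}

The space $U$ in the next proof is $\Hom(E_K,B_K)\otimes\Q$ for a splitting $A\sim E\times B$. Galois modules of this kind were studied in \cite{FS14}.

\begin{proposition}\label{P:obstruction}
None of the groups \eqref{E:five} occurs for an abelian threefold over a number field.
\end{proposition}

\begin{proof}
Suppose that one of them occurs as $\Gamma$, acting on $\cE=\M_3(M)\subset R=\M_3(\C)$. Let $p\in R$ be the projector onto the unique line fixed by $H$. Then $\cE^H\otimes\R=R^H=\C p\oplus\C(1-p)$. A nonscalar element of $\cE^H$ has one simple and one double eigenvalue. Its characteristic polynomial has coefficients in $M$, so both eigenvalues lie in $M$, and hence $p\in\cE$. Therefore $U=(1-p)\cE p$ is a $\Gamma$-stable $\Q$-form of $(1-p)Rp$. Evaluation at the first basis vector identifies $(1-p)Rp$ with $\C^2=\HH$, compatibly with the action of $W$.

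We thus have a four-dimensional $\Gamma$-stable $\Q$-subspace $U\subset\HH$. Consider the $\Q$-algebras
\[
L=\{a\in\HH:aU\subseteq U\},\qquad L'=\{b\in\HH:Ub\subseteq U\}.
\]
They contain the lifts of $X_0$ and of $Y_0$, respectively. We claim that one of them contains a copy of $\cB_2$ and the other a copy of $\cB_3$. For the first three groups this is clear, because the lifts of $\dih2$ span $\cB_2$ and the lifts of $\dih3$ span $\cB_3$.

For the fourth group, take $\R i$ as the main axis of both $X=\dih4$ and $Y=\dih6$. From $X_0=\cyc2$ and $Y_0=\cyc3$ we get $i\in L$ and $\sqrt3\,i\in L'$. Since the product is skew, $\Gamma$ contains elements $[\zeta_8,b]$ and $[a,i]$, where $a$ and $b$ are pure unit quaternions that anticommute with $i$. Composing the first with left multiplication by $1-i=\sqrt2\,\zeta_8^{-1}$ shows that $\sqrt2\,b\in L'$. Composing the second with right multiplication by $\sqrt3\,i$ shows that $\sqrt3\,a\in L$. So $L$ contains $(-1,-3)_\Q\simeq\cB_3$, and $L'$ contains $(-3,-2)_\Q$. The latter is isomorphic to $\cB_2$, which is generated by the anticommuting elements $i+j+ij$ and $i-j$. For the fifth group, exchange left and right. This proves the claim.

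Now $U$ is a module over the 16-dimensional central simple algebra $\cB_2\otimes\cB_3^{\mathrm{op}}$, which must then be $\End_\Q(U)=\M_4(\Q)$. Hence $\cB_2\simeq\cB_3$. But $-2$ is a square in $\cB_2$ and not in $\cB_3$, because $x^2+3y^2+3z^2=2$ has no solution in $\Q_3$. This is a contradiction.
\end{proof}

\begin{remark}\label{R:names}
We match \eqref{E:five} with the labels of \cite[\S5]{FKS21b}. In our notation, the presentations given there read
\begin{gather*}
B(3,4)=\langle[i,1],[1,\omega],[i,ij]\rangle,\qquad B(1,12;2)=\langle[\omega,1],[1,i],[1,j]\rangle,\\
B(T,3)=(\cyc3;\alt4),\qquad B(3,4;4)=\langle[1,\omega],[\zeta_8,ij]\rangle,\\
B(1,12)=\langle[\omega,1],[1,i],[i,ij]\rangle.
\end{gather*}
The extension $J(H)$ is obtained by adjoining $c=[j,j]$. For these five groups $H$ it is, in order,
\[
\Omega_{48},\quad(\dih3;\dih2),\quad(\dih3;\alt4),\quad(\dih4/\cyc2;\,\dih6/\cyc3),\quad(\dih6/\dih3;\,\dih2/\cyc2).
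\]
By the list in Proposition~\ref{P:63}, $B(3,4)$ and $B(1,12)$ each have one other extension, which is the one labeled $J_s(H)$. These are $(\dih2;\dih3)$ and $(\dih6/\cyc3;\,\dih4/\cyc2)$. So \eqref{E:five} is the list in Theorem~\ref{T:candidates}, in the same order.
\end{remark}

\begin{remark}\label{R:descent}
Four of these five groups are maximal in \cite{FKS21b}. They are exactly the four whose realizations there rely on Remark~7.11 of that paper. That remark twists the square of a CM elliptic curve over $kM$ and descends an isogenous surface to $k$, using the matrix $g=\left(\begin{smallmatrix}0&m\\1&0\end{smallmatrix}\right)$ to compare the twist with its conjugate. Here $(M,m)$ is $(\Q(\omega),2)$ or $(\Q(i),3)$. Descent also requires a cocycle condition, which is not checked. We have $g\bar g=m$, rescaling $g$ multiplies this by a norm from $M$, and $m$ is not such a norm. The numerical checks for these four examples are computed from a Hecke character and an Artin representation, so they do not test whether the descent exists.
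\end{remark}

\subsection{Irreducible groups}\label{S:irreducible}

An irreducible subgroup of $\PU(3)$ is \emph{primitive} if it preserves no triangle, that is, no set of three orthogonal lines in $\C^3$. Put $\Theta=Z\rtimes\alt3\simeq\F_3^2$. We quote the following result.

\begin{proposition}[{Blichfeldt \cite[Chapter~V]{Bli17}; see also \cite[\S3]{CTZ25}}]\label{P:blichfeldt}
Up to conjugacy, $\PU(3)$ has six finite primitive subgroups. They are $\alt5$, $\alt6$, Klein's group $\PSL_2(\F_7)$, and three groups of orders $36$, $72$, $216$ whose largest normal $3$-subgroup is $\Theta$.
\end{proposition}

Let $\mathcal H$ and $\mathcal K$ be the normalizers in $\cG$ of $\Theta$ and of Klein's group.

\begin{lemma}\label{L:HK}
We have $\mathcal H/\Theta\simeq\GL_2(\F_3)$ and $\mathcal K\simeq\PGL_2(\F_7)$. The group $\mathcal H$ has a $\Q(\omega)$-form, and $\mathcal K$ has a $\Q(\sqrt{-7})$-form.
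\end{lemma}

\begin{proof}
Commutators of lifts give a perfect pairing $\Theta\times\Theta\to\langle\omega\rangle$. By Schur's lemma, $\Theta$ is then its own centralizer in $\PU(3)$. Unitary elements of $\mathcal H$ preserve the pairing and antiunitary elements invert it. So $\mathcal H/\Theta$ embeds in $\GL_2(\F_3)$. The elements
\[
\Diag(1,1,\omega),\qquad \tfrac1{\sqrt{-3}}(\omega^{rs})_{0\le r,s\le2},\qquad c
\]
act as a transvection, an element of order 4, and an element of determinant $-1$, so they generate $\GL_2(\F_3)$. The two matrices, like the monomial generators of $\Theta$, have entries in $\Q(\omega)$ and determinant in $\langle\zeta_6\rangle$. Together with $c$, all these matrices therefore generate a finite group, which gives the $\Q(\omega)$-form.

Klein's group comes from a representation of $\PSL_2(\F_7)$ with character field $M=\Q(\sqrt{-7})$. This representation is defined over $M$, because an involution has 1 as a simple eigenvalue. An involution of $\PGL_2(\F_7)$ outside $\PSL_2(\F_7)$ carries the character to its complex conjugate. So it is induced by a map $gc$ with $g\in\GL_3(M)$. The square of $gc$ is a scalar $\lambda$, which is rational because it commutes with $gc$, and $\lambda^3=|\det g|^2$. After multiplying $g$ by $\lambda/\det g$ we have $\lambda=1$. This gives a semilinear action of $\PGL_2(\F_7)$ on $M^3$. Its image is all of $\mathcal K$: the normalizer of Klein's group in $\PU(3)$ is finite and primitive, so it equals Klein's group.
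\end{proof}

\begin{proposition}\label{P:40}
There are $40$ classes of rational groups with $H$ irreducible. Each of them, and each rational group with $|H|=7$, is conjugate to a subgroup of $\Pi_4$, $\Pi_6$, $\mathcal H$, or $\mathcal K$.
\end{proposition}

\begin{proof}
Suppose that $H$ preserves the coordinate triangle. Then $\Delta=H\cap T$ is stable under $\alt3$. By Lemma~\ref{L:diagonal}, $\Delta$ is $1$, or $Z$, or one of
\begin{equation}\label{E:stable}
T[2],\quad T[3],\quad T[2]\times Z,\quad T[4],\quad T[6],\quad \cyc7.
\end{equation}
By Lemma~\ref{L:split} we may take $H=\Delta\rtimes\alt3$ or $\Delta\rtimes\sym3$. This is reducible if $\Delta=1$. If $\Delta=Z$, its largest normal 3-subgroup is $\Theta$. Lemma~\ref{L:diagonal} also excludes elements of order 5. So by Proposition~\ref{P:blichfeldt} there are three cases.

\emph{(i) $H$ preserves a triangle, with $\Delta$ as in \eqref{E:stable}.} The triangle is unique. Indeed, $\Delta$ is abelian of order greater than 3, so it cannot act faithfully on the vertices of a second $H$-stable triangle. The kernel of this action is a nontrivial $\alt3$-stable subgroup of $T$, and such a subgroup fixes only the three coordinate points. Hence $\Gamma$ normalizes $T$, and $\Gamma=\Delta\rtimes P$ by Lemma~\ref{L:split}.

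There are five subgroups $P$ of $\sym3\times\langle c\rangle$ containing $\alt3$, and all are normal. All five preserve the first five groups in \eqref{E:stable}, and two preserve the last. This gives $5\cdot5+2=27$ classes. The first 25 lie in $\Pi_4$ or $\Pi_6$. The last two, and the two groups with $|H|=7$, lie in $\cyc7\rtimes(\alt3\times\langle c\rangle)$. This group is conjugate to a subgroup of $\mathcal K$, because the normalizer of a Sylow 7-subgroup of $\mathcal K$ is a rational group of order 42 that falls under this case.

\emph{(ii) The largest normal $3$-subgroup of $H$ is $\Theta$.} Since $\Theta$ is its own centralizer, $H$ has no nontrivial normal subgroup of order prime to 3. Every abelian normal subgroup thus lies in $\Theta$, which is irreducible. So this case is disjoint from (i). The groups $\Gamma$ correspond to the classes of subgroups of $\GL_2(\F_3)$ with no normal subgroup of order 3.

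If such a subgroup has order divisible by 3, it contains two subgroups of order 3, so it is $\SL_2(\F_3)$ or $\GL_2(\F_3)$. Otherwise it lies in a Sylow 2-subgroup, which is semidihedral of order 16. There are nine classes of these: two of order 2, and one each isomorphic to $\cyc1$, $\cyc4$, $\dih2$, $\cyc8$, $\dih4$, the quaternion group, and the Sylow subgroup itself. This gives 11 classes, all in $\mathcal H$.

\emph{(iii) $H$ is Klein's group.} Then $\Gamma$ is $H$ or $\mathcal K$.

All these groups are rational, since they have $M$-forms. The total is $27+11+2=40$.
\end{proof}

\subsection{Maximal subgroups}

\begin{proposition}\label{P:part2}
There are $171$ classes of rational groups. The $166$ classes other than \eqref{E:five} are represented by subgroups of the eight groups
\begin{equation}\label{E:eight}
\Omega_{48},\quad\Omega_{96},\quad\Omega_{144},\quad\Omega_{192},\quad\Pi_4,\quad\mathcal K,\quad\Pi_6,\quad\mathcal H,
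\end{equation}
of orders $48,96,144,192,192,336,432,432$. None of the eight is conjugate to a subgroup of another.
\end{proposition}

\begin{proof}
The first two claims follow from Propositions~\ref{P:68}, \ref{P:63}, \ref{P:40} and Lemmas~\ref{L:admissible}, \ref{L:mixed}, \ref{L:unmixed}. The eight groups are distinct in our enumeration. By Lagrange's theorem, only three of them could be properly contained in another.

For $\Omega_{96}$ and $\Omega_{144}$ we have $Y^+\supseteq\alt4$. Every abelian normal subgroup of $H$ then consists of scalars and has index at least 12. So neither group lies in $\Pi_4$ or $\Pi_6$.

An inclusion between two of the groups $\Omega_n$ respects the fixed point, so it is an inclusion of fiber products. This is impossible for $\Omega_{48}$, since $\dih6$ does not embed in $\sym4$. Nor does $\Omega_{96}$ lie in $\Omega_{192}$, since only the former pairs the half-turn in $\SO(2)$ with a rotation of order 4.

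The groups $\Omega_{48}$ and $\Omega_{144}$ contain unitary elements of order 12, namely $[i,\omega]$ and $[\omega,i]$. The groups $\Pi_4$, $\mathcal K$, and $\mathcal H$ contain none. Finally, $\Omega_{48}$ contains $\Diag(1,i,i)$. No matrix over $\Q(\omega)$ has a double and a simple eigenvalue with ratio $\pm i$, so $\Omega_{48}$ does not lie in $\Pi_6$.
\end{proof}

\section{The lower bound via explicit realizations}

By Remark~\ref{R:subgroups}, it remains to realize the 21 groups of Proposition~\ref{P:part1} and the eight groups \eqref{E:eight}.

\subsection{Twisting constructions: types \texorpdfstring{$\ty M$}{M} and \texorpdfstring{$\ty N$}{N}}

\begin{lemma}\label{L:twist}
Let $M$ be $\Q$ or an imaginary quadratic field of class number $1$. Let $\tilde\Gamma$ be a finite group of semilinear automorphisms of $M^3$. Then there is an abelian threefold over a number field with $\cE\simeq\M_3(M)$, for which $\Gamma$ is the image of $\tilde\Gamma$ acting by conjugation.
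\end{lemma}

\begin{proof}
Embed $\tilde\Gamma$ in some $\sym n$. By Hilbert's irreducibility theorem there is an $\sym n$-extension $L_0/\Q$ linearly disjoint from $M$. Put $L=L_0M$. Embed $\tilde\Gamma$ in $\Gal(L/\Q)=\sym n\times\Gal(M/\Q)$, using its action on scalars for the second coordinate. Let $k$ be its fixed field, so that $\Gal(L/k)=\tilde\Gamma$.

Let $E/\Q$ be an elliptic curve with $\End(E_\Qbar)=\mathcal O_M$. The Galois group acts on this ring as it does on $M\subset\Qbar$. The group $\tilde\Gamma$ preserves an $\mathcal O_M$-lattice in $M^3$, which is free. In a basis of this lattice, each $\sigma\in\tilde\Gamma$ acts by $x\mapsto\xi_\sigma\,{}^\sigma x$ with $\xi_\sigma\in\GL_3(\mathcal O_M)=\Aut(E_L^3)$, and $\xi$ is a 1-cocycle. Let $A$ be the twist of $E_k^3$ by $\xi$. Then $\sigma$ acts on $\End(A_L)=\M_3(\mathcal O_M)$ by $f\mapsto\xi_\sigma\,{}^\sigma\! f\,\xi_\sigma^{-1}$, as required.
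\end{proof}

The fields $\Q(i)$, $\Q(\sqrt{-2})$, $\Q(\omega)$, and $\Q(\sqrt{-7})$ have class number 1, so the eight groups \eqref{E:eight} occur. Taking $M=\Q$ and the subgroups $\sym4$ and $\dih6$ of $\SL_3(\Z)$ gives the two groups of type $\ty M$.

\subsection{Examples: types \texorpdfstring{$\ty A$}{A} to \texorpdfstring{$\ty L$}{L}}

Four groups are realized directly.

\begin{itemize}
\item \emph{Type $\ty A$.} If $f\in\Q[x]$ has degree 7 and Galois group $\sym7$, then the Jacobian of $y^2=f(x)$ has geometric endomorphism ring $\Z$ \cite[Theorem~1.1]{Zar18}.
\item \emph{Type $\ty B$.} If $f\in\Q[x]$ has degree 4 and Galois group $\sym4$ over $\Q(\omega)$, then the Jacobian of $y^3=f(x)$ has geometric endomorphism ring $\Z[\omega]$ \cite[Theorem~1.3]{Zar18}. Over $\Q$ we get $\Gamma=\cyc2$.
\item \emph{Type $\ty E$.} Take a non-Galois cubic field and a prime $p$ that splits completely in it. Choose an elliptic curve over this field whose $j$-invariant has negative valuation at exactly one prime above $p$. Its three conjugates have no CM. They are pairwise geometrically nonisogenous, since potentially multiplicative reduction is an isogeny invariant. The Weil restriction to $\Q$ has $\Gamma=\sym3$.
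\item \emph{Type $\ty H$, group $\cyc6$.} The Jacobian of $y^2=x^7-1$ has CM by $\Q(\zeta_7)$ with CM type $\{1,2,3\}\subset(\Z/7\Z)^\times$. The stabilizer of this type is trivial, so $\cE=\Q(\zeta_7)$. Over $\Q$ we get $\Gamma=\Gal(\Q(\zeta_7)/\Q)$.
\end{itemize}

The remaining groups come from products. By \cite[Theorem~1.5 and Table~11]{FKRS12}, there are abelian surfaces $B/\Q$ with each of the following eight pairs $(R,\Gamma)$:
\begin{gather*}
(\R,1),\qquad(\R^2,\cyc2),\qquad(\C^2,\cyc2^2),\qquad(\C^2,\cyc4),\\
(\M_2(\R),\dih4),\quad(\M_2(\R),\dih6),\quad(\M_2(\C),\sym4\times\cyc2),\quad(\M_2(\C),\dih6\times\cyc2).
\end{gather*}
Their Sato--Tate groups are labeled $\USp(4)$, $N(G_{3,3})$, $F_{a,b}$, $F_{ac}$, $J(E_4)$, $J(E_6)$, $J(O)$, $J(D_6)$ there.

First let $E/\Q$ be an elliptic curve without CM that is not a geometric isogeny factor of $B$. The products $E\times B$ realize the groups of types $\ty C,\ty G,\ty I,\ty K$ in Proposition~\ref{P:part1}.

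Next, the endomorphism field of $B$ has at most seven quadratic subfields. So it misses one of the nine imaginary quadratic fields of class number 1. Let $E/\Q$ have CM by such a field. It is not a geometric isogeny factor of $B$, since the endomorphism field contains the CM field of every CM elliptic factor. Passing from $B$ to $E\times B$ thus replaces $(R,\Gamma)$ by $(\C\times R,\cyc2\times\Gamma)$. This realizes the groups of types $\ty D,\ty F,\ty J,\ty L$ and the other two groups of type $\ty H$.

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:dictionary} it suffices to count the groups $\Gamma$ that occur. By Propositions~\ref{P:part1}, \ref{P:obstruction}, and \ref{P:part2}, there are at most $239+166=405$. Each is conjugate to a subgroup of one of $21+8=29$ groups, and none of the 29 is conjugate to a subgroup of another of the same type. We have realized all 29, and they cover all 14 types. By Remark~\ref{R:subgroups}, all 405 groups occur.
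\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:candidates}]
There are $239+171=410$ candidates. Those that do not occur are the groups \eqref{E:five}, whose labels were found in Remark~\ref{R:names}. None of these lies in a group that occurs, by Remark~\ref{R:subgroups}. Comparing orders, any further inclusion among the groups \eqref{E:five} and \eqref{E:eight} must place a group of order 48 inside $(\dih3;\alt4)$. This forces $Y\subseteq\alt4$, so it happens only for $(\dih3;\dih2)$. Hence there are $29+4=33$ maximal candidates.
\end{proof}

\section{Tables}

\begin{table}[ht]
\small
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\text{Type}&R&G^0&\Aut^*(R)&\text{Groups}&\text{Maximal}\\\hline
\ty A&\R&\USp(6)&1&1&1\\
\ty B&\C&\Un(3)&\cyc2&2&1\\
\ty C&\R\times\R&\SU(2)\times\USp(4)&1&1&1\\
\ty D&\C\times\R&\Un(1)\times\USp(4)&\cyc2&2&1\\
\ty E&\R^3&\SU(2)^3&\sym3&4&1\\
\ty F&\C\times\R^2&\Un(1)\times\SU(2)^2&\cyc2^2&5&1\\
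\ty G&\C^2\times\R&\Un(1)^2\times\SU(2)&\cyc2\wr\sym2&5&2\\
\ty H&\C^3&\Un(1)^3&\cyc2\wr\sym3&13&3\\
\ty I&\R\times\M_2(\R)&\SU(2)\times\SU(2)_2&\Or(2)&10&2\\
\ty J&\C\times\M_2(\R)&\Un(1)\times\SU(2)_2&\Or(2)\times\cyc2&31&2\\
\ty K&\R\times\M_2(\C)&\SU(2)\times\Un(1)_2&\SO(3)\times\cyc2&32&2\\
\ty L&\C\times\M_2(\C)&\Un(1)\times\Un(1)_2&\SO(3)\times\cyc2^2&122&2\\
\ty M&\M_3(\R)&\SU(2)_3&\SO(3)&11&2\\
\ty N&\M_3(\C)&\Un(1)_3&\PU(3)\rtimes\cyc2&166&8\\\hline
\text{Total}&&&&405&29\\\hline
\end{array}
\]
\caption{Sato--Tate groups of abelian threefolds, by type. In the third column a subscript $n$ denotes the $n$-fold diagonal embedding.}\label{Tab:types}
\end{table}

\end{document}
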